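\documentclass[twoside,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\numin}{\nu_{\mathrm{min}}}

\title{A short proof of the classification of $\lambda$-invariant measures\\
of subcritical Bienaym\'e--Galton--Watson processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maillard determined all non-negative left eigenvectors of the transition matrix of a
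subcritical Bienaym\'e--Galton--Watson process killed at extinction. We give a short proof
of his theorem in full generality. It rests on one observation: the derivative of the
generating function of an eigenvector, divided by that of the $n$-th generation conditioned
on survival, is exactly a Laplace transform. Letting $n\to\infty$ turns the problem into the
eigenvalue problem for a dilation of the half-line, which is solved by inspection.

Apart from the Yaglom limit, which enters the statement, we only use Helly's selection
theorem and the uniqueness of Laplace transforms.
\end{abstract}

\section{Results}

Fix an offspring distribution with generating function $F$ and mean $m\in(0,1)$, and let
$Z=(Z_n)_{n\ge0}$ be the corresponding Bienaym\'e--Galton--Watson (BGW) process. We write
$\Prob_k$ for its law when $Z_0=k$. Killing $Z$ at $0$ leaves the matrix
$P(k,j)=\Prob_k(Z_1=j)$, indexed by $\N^*=\{1,2,\ldots\}$. Given $\lambda\in\R$, we call a
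measure $\nu$ on $\N^*$ \emph{$\lambda$-invariant} if all the masses $\nu(k)$ are finite and
\[
 \nu P=\lambda\nu .
\]
Its generating function is denoted by $G(z)=\sum_{k\ge1}\nu(k)z^k$.

We take as known Yaglom's theorem, in the form without moment assumptions proved in
\cite{HSV,Joffe} (see also \cite[Section~I.8]{AN}): there is a probability measure $\numin$
on $\N^*$ such that
\begin{equation}\label{eq:yaglom}
 \lim_{n\to\infty}\Prob_1(Z_n=k\mid Z_n>0)=\numin(k)\quad(k\in\N^*),
 \qquad\text{and}\qquad \numin P=m\,\numin .
\end{equation}
Let $H$ be the generating function of $\numin$. The purpose of this note is to give a simple
proof of the following result.

\begin{theorem}[Maillard \cite{Maillard}]\label{th:main}
\leavevmode
\begin{enumerate}
\item If $\lambda<m$, the zero measure is the only $\lambda$-invariant measure.
\item The $m$-invariant measures are exactly the multiples of $\numin$.
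\item Let $\alpha\in(-\infty,1)$, and let $\Lambda$ be a locally finite measure on $(0,\infty)$
such that $\Lambda(mA)=\Lambda(A)$ for all Borel sets $A$. Then
\begin{equation}\label{eq:rep}
 G(z)=\int_0^\infty\big(e^{(H(z)-1)x}-e^{-x}\big)\,x^{-\alpha}\,\Lambda(dx),\qquad |z|<1,
\end{equation}
is the generating function of an $m^\alpha$-invariant measure, and its radius of convergence
is at least~$1$. Every $m^\alpha$-invariant measure is obtained in this way from exactly one
such $\Lambda$.
\end{enumerate}
\end{theorem}

\begin{remark}
The idea is to work with $G'$ instead of $G$. Differentiation removes the term $-e^{-x}$,
which accounts for the killing, and the three parts of the theorem merge into one formula:
\begin{equation}\label{eq:key}
 \frac{G'(z)}{H'(z)}=\int_{[0,\infty)}e^{-(1-H(z))x}\,\rho(dx),
 \qquad\text{where}\quad \rho(mA)=\frac m\lambda\,\rho(A).
\end{equation}
Part~2 corresponds to an atom of $\rho$ at the origin, and part~3 to
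$\rho(dx)=x^{1-\alpha}\Lambda(dx)$. The gain is that \eqref{eq:key} has an exact counterpart at
each finite time, namely \eqref{eq:exact} below. The rescaling of $\nu$ used there is taken
from \cite{Maillard}; we compare the two proofs in Section~\ref{sec:comparison}.
\end{remark}

\paragraph{Quasi-stationary distributions.}
These are the probability measures which are $\lambda$-invariant for some $\lambda$. Their
description, also due to Maillard, follows at once.

\begin{corollary}\label{cor:qsd}
A non-zero $\lambda$-invariant measure has finite mass precisely when $\lambda<1$. The
quasi-stationary distributions are therefore $\numin$ and the measures given by
\eqref{eq:rep} with $\alpha\in(0,1)$ and $\int_0^\infty(1-e^{-x})x^{-\alpha}\Lambda(dx)=1$.
\end{corollary}

\paragraph{Overview of the article.}
Section~\ref{sec:proofs} contains the complete proofs. Section~\ref{sec:discussion}, on which
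they do not depend, compares the argument with the original one, explains its probabilistic
meaning and reviews earlier work.

\paragraph{Notation.}
For a measure $\rho$ on $[0,\infty)$ we put $L_\rho(s)=\int_{[0,\infty)}e^{-sx}\rho(dx)$. We
denote by $\M$ the set of those $\rho$ for which $L_\rho(s)<\infty$ for all $s>0$. Such measures
are finite on bounded sets.

\section{Proofs}\label{sec:proofs}

We use two textbook facts about measures on $[0,\infty)$.
\begin{itemize}
\item \emph{Helly's theorem} \cite[Sections~VIII.1 and VIII.6]{Feller}. A sequence of measures
which is bounded on every compact set has a vaguely convergent subsequence. If the total
masses are bounded, vague convergence implies convergence of the integrals of every
continuous function vanishing at infinity.
\item \emph{Uniqueness of Laplace transforms} \cite[Section~XIII.1]{Feller}. A measure
$\rho\in\M$ is determined by $L_\rho$, and hence, by analyticity, by the restriction of $L_\rho$
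to $(0,1)$.
\end{itemize}

Let $F_n$ be the $n$-th iterate of $F$, and put $q_n=F_n(0)$ and $p_n=1-q_n$. We have
$0<p_n\le m^n$, so $q_n\in(0,1)$ for $n\ge1$ and $q_n\to1$. Write
\[
 F_n=q_n+p_nH_n ,
\]
so that $H_n$ is the generating function of $Z_n$ under $\Prob_1(\,\cdot\mid Z_n>0)$. Its
coefficients lie in $[0,1]$ and converge to those of $H$ by \eqref{eq:yaglom}. Therefore
$H_n\to H$ and $H_n'\to H'$ on $(0,1)$. These derivatives are positive there, and $H$ is an
increasing bijection of $[0,1]$.

By the branching property, if a measure $\nu$ has generating function $G$, finite on $[0,1)$,
then $\nu P^n$ has generating function $G(F_n(z))-G(q_n)$. For $\nu=\numin$ and $n=1$ this gives
$H(F(z))-H(q_1)=mH(z)$. Subtracting this identity from its limit as $z\uparrow1$, we obtain
\begin{equation}\label{eq:H}
 1-H(F(z))=m\,(1-H(z)),\qquad z\in[0,1].
\end{equation}

The first lemma introduces a family of measures $\nu_\rho$ on which $P$ acts as a dilation.
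The other two show that every $\lambda$-invariant measure belongs to this family.

\begin{lemma}\label{lem:family}
For every $\rho\in\M$, the function
\begin{equation}\label{eq:Grho}
 G_\rho(z)=\int_{1-H(z)}^1L_\rho(s)\,ds
 =\rho(\{0\})H(z)+\int_{(0,\infty)}\big(e^{(H(z)-1)x}-e^{-x}\big)\frac{\rho(dx)}x,
 \qquad z\in[0,1),
\end{equation}
is finite and is the generating function of a measure $\nu_\rho$ on $\N^*$. The last
expression represents this generating function for all complex $|z|<1$. The map
$\rho\mapsto\nu_\rho$ is injective, and
\begin{equation}\label{eq:dilation}
 \nu_\rho P=\nu_{T\rho},\qquad\text{where}\quad T\rho(A)=m\,\rho(m^{-1}A).
\end{equation}
\end{lemma}

\begin{proof}
The first integral in \eqref{eq:Grho} is finite, and the second equality is Tonelli's theorem.
Since $e^{(H(z)-1)x}-e^{-x}=e^{-x}\sum_{j\ge1}x^jH(z)^j/j!$, the last expression expands as a
power series in $z$ with non-negative coefficients and no constant term. For complex $|z|<1$
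the expansion is dominated by the one at $|z|$, so it remains valid.

The function $G_\rho$ determines $L_\rho$ on $(0,1)$, and thus $\rho$. Finally,
$L_{T\rho}(s)=mL_\rho(ms)$, so by \eqref{eq:H} the generating function of $\nu_\rho P$ is
\[
 G_\rho(F(z))-G_\rho(F(0))=\int_{m(1-H(z))}^mL_\rho(s)\,ds
 =\int_{1-H(z)}^1mL_\rho(ms)\,ds=G_{T\rho}(z).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:finite}
If $\nu\ne0$ is $\lambda$-invariant, then $\lambda>0$ and $G$ is finite on $[0,1)$.
\end{lemma}

\begin{proof}
Given $n\ge1$, choose $j\in\N^*$ with $P^n(1,j)>0$. Out of $k$ ancestors, the first may have $j$
descendants at time $n$ and the others none. Hence $P^n(k,j)\ge P^n(1,j)\,q_n^{k-1}$, and
\[
 \lambda^n\nu(j)=\sum_{k\ge1}\nu(k)P^n(k,j)\ge P^n(1,j)\,G(q_n)>0 .
\]
Thus $\lambda>0$ (take $n=1$) and $G(q_n)<\infty$ for all $n$. It remains to recall that $q_n\to1$.
\end{proof}

\begin{lemma}\label{lem:key}
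If $\nu\ne0$ is $\lambda$-invariant, then $\nu=\nu_\rho$ for some $\rho\in\M$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:finite}, the equation $\nu P^n=\lambda^n\nu$ can be written as
\begin{equation}\label{eq:iterated}
 \lambda^nG(z)=G(F_n(z))-G(q_n),\qquad z\in[0,1).
\end{equation}
Differentiating and using $F_n'=p_nH_n'$, we get for $z\in(0,1)$
\begin{equation}\label{eq:exact}
 \frac{G'(z)}{H_n'(z)}=\lambda^{-n}p_n\sum_{k\ge1}k\,\nu(k)\,F_n(z)^{k-1}
 =L_{\rho_n}(s_n(z)),
\end{equation}
where
\[
 \rho_n=\lambda^{-n}p_n\sum_{k\ge1}k\,\nu(k)\,\delta_{(k-1)p_n},
 \qquad s_n(z)=-\frac{\log F_n(z)}{p_n}.
\]
The left side of \eqref{eq:exact} tends to $G'(z)/H'(z)$. Since $F_n=1-p_n(1-H_n)$ and
$p_n\to0$, we also have $s_n(z)\to s(z):=1-H(z)$.

For any $a>0$ there is $w\in(0,1)$ with $s(w)<a$, and then
$L_{\rho_n}(a)\le L_{\rho_n}(s_n(w))$ for large $n$. So \eqref{eq:exact} shows that
\begin{equation}\label{eq:bounded}
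 \limsup_{n\to\infty}L_{\rho_n}(a)<\infty\qquad\text{for every }a>0 .
\end{equation}
By Helly's theorem, $\rho_n$ converges vaguely on $[0,\infty)$ to a measure $\rho$ along a
subsequence. Now fix $z\in(0,1)$ and put $a=s(z)/2$. Along this subsequence, the measures
$e^{-ax}\rho_n(dx)$ converge vaguely to $e^{-ax}\rho(dx)$, with bounded masses by
\eqref{eq:bounded}. The functions $e^{(a-s_n(z))x}$ converge uniformly on $[0,\infty)$ to
$e^{-ax}$, which vanishes at infinity. Hence $L_{\rho_n}(s_n(z))\to L_\rho(s(z))$, and
\[
 G'(z)=H'(z)\,L_\rho(1-H(z)),\qquad z\in(0,1).
\]
In particular $\rho\in\M$. Integrating from $0$ gives $G=G_\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lem:finite} we may assume $\lambda>0$. By Lemmas~\ref{lem:family}
and~\ref{lem:key}, the map $\rho\mapsto\nu_\rho$ is a bijection from the solutions $\rho\in\M$ of
$T\rho=\lambda\rho$ onto the $\lambda$-invariant measures. The equation $T\rho=\lambda\rho$ reads
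\begin{equation}\label{eq:scaling}
 \rho(mA)=\frac m\lambda\,\rho(A)\qquad\text{for all Borel sets }A\subset[0,\infty).
\end{equation}
Taking $A=\{0\}$ shows that $\rho(\{0\})=0$ unless $\lambda=m$.

Suppose that $\lambda\le m$. Then \eqref{eq:scaling} gives
$\rho((0,x])\le\rho((0,m^nx])\to0$ as $n\to\infty$, for every $x>0$. So the only solution is
$\rho=0$ if $\lambda<m$, and the solutions are the multiples of $\delta_0$ if $\lambda=m$. As
$\nu_{\delta_0}=\numin$, parts 1 and 2 follow.

Suppose that $\lambda=m^\alpha$ with $\alpha<1$. Then $\rho(\{0\})=0$, and the substitution
$\rho(dx)=x^{1-\alpha}\Lambda(dx)$ turns \eqref{eq:scaling} into $\Lambda(mA)=\Lambda(A)$ and
\eqref{eq:Grho} into \eqref{eq:rep}. If $\rho\in\M$, then $\Lambda$ is locally finite on
$(0,\infty)$. Conversely, if $\Lambda$ is locally finite and $\Lambda(mA)=\Lambda(A)$ for all $A$,
then splitting $(0,\infty)$ into the intervals $(m^{n+1},m^n]$ gives
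\[
 L_\rho(s)\le\Lambda((m,1])\sum_{n\in\Z}m^{(1-\alpha)n}e^{-sm^{n+1}}<\infty,\qquad s>0,
\]
so that $\rho\in\M$. This proves part 3.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:qsd}]
At $z=q_1$, equation \eqref{eq:iterated} says that $G(q_{n+1})-G(q_n)=\lambda^nG(q_1)$. Summing over
$n\ge0$ gives $\nu(\N^*)=G(q_1)\sum_{n\ge0}\lambda^n$, which is finite precisely when $\lambda<1$.
The normalization of $\Lambda$ is found by letting $z\uparrow1$ in \eqref{eq:rep}.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Comparison with Maillard's proof}\label{sec:comparison}

Maillard \cite{Maillard} obtains $x^{-\alpha}\Lambda(dx)$ as a limit of the measures
$\mu_n=\lambda^{-n}\sum_k\nu(k)\delta_{kp_n}$, and identifies subsequential limits through their
Laplace transforms. We owe this plan to him: our $\rho_n$ is $x\,\mu_n(dx)$, shifted to the left
by $p_n$. The supporting arguments of his proof, however, are no longer needed.

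\begin{itemize}
\item In \cite{Maillard}, the finiteness of $G$ is deduced from a polynomial bound on the tails
of $\nu$, which is proved by iterating an estimate coming from the law of large numbers.
Lemma~\ref{lem:finite} uses a single coordinate of the equation $\nu P^n=\lambda^n\nu$ instead.

\item The passage to the limit in \cite{Maillard} concerns a difference of two binomial
generating functions. It requires upper and lower bounds by Poisson generating functions,
tightness of reweighted measures, a truncation, and the inversion of $H_n$. In
\eqref{eq:exact} the integrand is already a single exponential.

\item The scaling of $\Lambda$ is derived in \cite{Maillard} by a further passage to the limit,
using $p_{n+1}/p_n\to m$. The range $\alpha\ge1$ is then handled by an integrability criterion,
based on a comparison of $\Lambda$ with $dx/x$, and by a separate computation for the mass at
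the origin. Here all of this, as well as the converse, is read off from \eqref{eq:dilation}.
\end{itemize}

Nothing is lost about the construction of $\Lambda$. Since $\nu$ determines $\rho$, the whole
sequence $\rho_n$ converges vaguely to $\rho$. For $\alpha<1$ this recovers Maillard's observation
that $\mu_n\to x^{-\alpha}\Lambda(dx)$ vaguely on $(0,\infty)$.

\subsection{Probabilistic meaning of the differentiation}

The function $zG'(z)$ generates the size-biased measure $k\,\nu(k)$, which describes a
population with one marked individual. Such a population is automatically non-empty, so the
killing plays no role. Looking back $n$ generations, one of the $k$ ancestors carries the mark
and contributes the factor $H_n'(z)$. The other $k-1$ reproduce without any conditioning and
contribute $F_n(z)^{k-1}$. This is \eqref{eq:exact}. It is an instance of the size-biasing of
branching processes familiar from Lyons, Pemantle and Peres \cite{LPP}.

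In the limit, \eqref{eq:key} says that the size-biased version of $\nu$ is a convolution. One
factor is the size-biased version of $\numin$. The other is the mixture, under $\rho(dx)$, of the
compound Poisson laws with rate $x$ and jump law $\numin$. The Yaglom limit itself is the case
where the marked family is alone.

\subsection{History of the problem}

The limit \eqref{eq:yaglom} originates with Yaglom \cite{Yaglom}. Seneta and Vere-Jones
\cite{SVJ} found the quasi-stationary distributions with generating functions
$1-(1-H)^\alpha$, $0<\alpha\le1$. For $\lambda=1$, the finiteness of $G$ stated in
Lemma~\ref{lem:finite} goes back to Harris \cite[Section~I.11]{Harris}, and Kingman
\cite{Kingman} showed that invariant measures need not be unique. Kesten and Spitzer
\cite{Spitzer} then obtained the case $\alpha=0$ of \eqref{eq:rep} for linear $F$ by Martin
boundary theory, crediting Dinges with an independent derivation. Proofs for more general
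offspring laws, still with $\lambda=1$, are given in \cite{AN,Hoppe77,AR}.

Hoppe \cite{Hoppe76,Hoppe77} used the change of variable $z\mapsto H(z)$ to reduce the study of
quasi-stationary distributions and of invariant measures to the case of linear $F$. The quotient
$G'/H'$ is already present in his correspondence between these two classes of measures
\cite{Hoppe80}. Generating functions obtained by evaluating a Laplace transform at $1-H(z)$ also
occur in the work of van Harn, Steutel and Vervaat \cite{vHSV} on continuous-time branching
processes. The compactness step in Lemma~\ref{lem:key} is the one from the usual proof of the
continuity theorem for Laplace transforms \cite[Section~XIII.1]{Feller}.

Theorem~\ref{th:main} for general $\lambda$ is due to Maillard \cite{Maillard}, whose article
contains a much fuller historical account and remarks that Hoppe's reduction could be adapted to
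$\lambda\ne1$. Hong and Yao \cite{HongYao} later followed Maillard's method to describe the
quasi-stationary distributions of subcritical branching Markov chains. We are not aware of
another proof of the full theorem. The contribution of this note is the derivation through
\eqref{eq:exact} and \eqref{eq:dilation}, which needs neither the reduction to linear $F$ nor a
representation theorem such as those of Martin, Choquet or Bernstein.

\end{document}
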